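\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mez}{\frac12}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness in the Cauchy Problem for Wave Equations with Osgood Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which moduli of continuity of the principal part give local uniqueness in the Cauchy problem for strictly hyperbolic operators
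\[
Lu:=\dv(A\na u)+b\cdot\na u+\dv(cu)+du
\]
with coefficients depending on all the variables. Colombini and M\'etivier proved uniqueness for Log-Lipschitz $A$. We prove it for every modulus satisfying the Osgood condition, which answers a question of Del Santo and Prizzi. Moreover, above the Sobolev index $1/2$, only the second differences of $A$ have to be controlled. The coefficients $b$ and $c$ may be H\"older continuous of orders adding up to $1$. Counterexamples show that the Osgood condition, these H\"older exponents and the index $1/2$ are all sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about uniqueness in the Cauchy problem for second order strictly hyperbolic operators
\begin{equation}\label{L}
Lu:=\dv(A\na u)+b\cdot\na u+\dv(cu)+du .
\end{equation}
The derivatives are taken in all the variables $y\in\RR^{1+n}$, $n\ge1$, and the matrix $A=(a_{jk})_{0\le j,k\le n}$ is real and symmetric. We ask how rough $A$ may be if solutions are to be determined by their data on a space-like hypersurface.

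A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty[$ with $\omega(0)=0$. Then $\omega(r)/r$ is nonincreasing. A bounded continuous function $a$ belongs to $C^\omega$, respectively to $Z^\omega$, if
\[
|a(y+h)-a(y)|\le C\omega(|h|),\quad\text{resp.}\quad |a(y+h)+a(y-h)-2a(y)|\le C\omega(|h|)
\]
whenever the segment $[y-h,y+h]$ lies in its domain. Thus $C^\omega\subset Z^\omega$. For $\omega(r)=r\log(1/r)$ near $0$, these are the Log-Lipschitz (LL) and the log-Zygmund classes. For $\omega(r)=r$, they are the Lipschitz and the Zygmund classes.

Most earlier work concerns operators of the form
\begin{equation}\label{special}
\D_t^2-\dv_x\big(a(t,x)\na_x\big).
\end{equation}
F.~Colombini, E.~De~Giorgi and S.~Spagnolo (\cite{CGS}) discovered that LL coefficients depending on $t$ give well-posedness with a finite loss of derivatives. F.~Colombini and N.~Lerner (\cite{CL}) allowed dependence on $x$, and showed that well-posedness breaks down for weaker moduli. The local theory for the general operator \eqref{L} is due to F.~Colombini and G.~M\'etivier (\cite{CM}). For $A\in LL$, $b,c\in C^\alpha$ with $\alpha>\mez$, and $d\in L^\infty$, they proved local existence, and local uniqueness in $H^s$ for $s>1-\alpha$. The later extension to systems (\cite{CDFM3}) keeps the LL hypothesis.

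Conditions on second differences were introduced by S.~Tarama (\cite{T2}). For \eqref{special}, energy estimates on a strip are known when $a$ is log-Zygmund in $t$ and LL in $x$ (\cite{CDFM1}). They hold without loss in $H^{1/2}\times H^{-1/2}$ when $a$ is Zygmund in all the variables (\cite{CDFM2}); such functions are still LL.

In these works uniqueness comes from an energy estimate with a finite loss, and no such estimate holds for moduli weaker than LL. On the other hand, the known examples of non-uniqueness (\cite{CJS,CD}) need the failure of the \emph{Osgood condition}
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=+\infty .
\end{equation}
This condition gives uniqueness for elliptic operators (\cite{T1}) and for backward parabolic operators (\cite{DP}). D.~Del~Santo and M.~Prizzi (\cite[Section 2]{DP}) stated as an open problem whether it does so for second order hyperbolic operators. We prove that it does, and that it can even be imposed on second differences only.

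\begin{ass}\label{ass}
On a neighborhood $\Omega$ of $\underline y$, the matrix $A$ is continuous, $b\in C^\alpha$ and $c\in C^{1-\alpha}$ for some $\alpha\in\,]0,1[$, and $d\in L^\infty$. The function $\vp$ is smooth and real, $\vp(\underline y)=0$, and $L$ is strictly hyperbolic in the direction $d\vp$.
\end{ass}

Put $\Sigma=\{\vp=0\}$, $\Omega_+=\Omega\cap\{\vp>0\}$ and $\cN u=d\vp\cdot(A\na u+cu)$. We say that an index $s$ is \emph{admissible} if
\begin{itemize}
\item either $s=1$,
\item or $1-\alpha<s<1$ and $A$ is H\"older continuous of every order $\theta<1$.
\end{itemize}
The last property is automatic if $A\in Z^\omega$ and $\omega(r)=O(r^\theta)$ for all $\theta<1$, see \eqref{marchaud}. This covers the usual Osgood moduli, such as $r\log\frac1r\,\log\log\frac1r$.

\begin{lem}\label{traces}
Let $s$ be admissible and $u\in H^s(\Omega_+)$. Near $\underline y$, the distribution $Lu$ is well defined, and if $Lu\in L^2$ then so are the traces $u_{|\Sigma}$ and $(\cN u)_{|\Sigma}$.
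\end{lem}

\begin{theo}[Local uniqueness]\label{main}
In addition to Assumption~\ref{ass}, suppose that $\omega$ satisfies \eqref{osgood} and that one of the following holds:
\[
\mathrm{(C)}\quad A\in C^\omega;\qquad\qquad \mathrm{(Z)}\quad A\in Z^\omega\ \text{ and }\ \alpha=\tfrac12 .
\]
If $s$ is admissible and $u\in H^s(\Omega_+)$ satisfies
\begin{equation}\label{CP0}
Lu=0,\qquad u_{|\Sigma}=0,\qquad(\cN u)_{|\Sigma}=0,
\end{equation}
then $u$ vanishes near $\underline y$.
\end{theo}

The next three theorems show that the hypotheses are sharp. We write $y=(t,x)$ and $A_0=\mathrm{diag}(1,-1,\dots,-1)$.

\begin{theo}[The modulus]\label{cex1}
Let $n\ge1$ and let $\omega$ be any modulus for which \eqref{osgood} fails. There are a real symmetric $A\in C^\omega(\RR^{1+n})$, as close to $A_0$ in $L^\infty$ as we wish, and a real $u\in C^\infty(\RR^{1+n})$ such that
\[
\dv(A\na u)=0,\qquad \{t=0\}\subset\supp u\subset\{t\ge0\}.
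\]
If $n\ge2$, the operator can be taken of the form \eqref{special}.
\end{theo}

\begin{theo}[The lower order terms]\label{cex2}
Let $\beta,\beta'>0$ with $\beta+\beta'<1$. Near $0\in\RR^2$ there are real functions $b\in C^\beta$, $c\in C^{\beta'}$ and $u\in C^\infty$ such that $u=0$ for $t\le0$, $u>0$ for $t>0$, and
\[
\D_t^2u-\D_x^2u+b\,\D_xu+\D_x(cu)=0 .
\]
\end{theo}

\begin{theo}[The Sobolev index]\label{cex3}
Near $0\in\RR^2$ there are two operators $L_\pm=\dv(A_\pm\na)$ with log-Zygmund coefficients, strictly hyperbolic in the direction $dt$, with the following properties.

i) $L_+u=0$ has a solution $u\in H^{1/2}$ with $0\in\supp u\subset\{t\ge0\}$.

ii) The problem $L_-u=0$, $u_{|t=0}=x$, $(\cN u)_{|t=0}=1$ has no solution in $H^{1/2}(\Omega_+)$, for any neighborhood $\Omega$ of $0$.
\end{theo}

\begin{rem}
By Theorems~\ref{main} and \ref{cex1}, for an arbitrary modulus $\omega$, local uniqueness of $H^1$ solutions holds for all operators with $A\in C^\omega$ \emph{if and only if} $\omega$ is an Osgood modulus. The same is true for $Z^\omega$. Here $b,c\in C^{1/2}$ and $d\in L^\infty$, or equally well $b=c=0$ and $d=0$. Non-uniqueness for non-Osgood moduli goes back to \cite{CJS,CD}. What Theorem~\ref{cex1} adds is that no lower order term is needed.
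\end{rem}

\begin{rem}
Case (C) contains the uniqueness theorem of \cite{CM}. There the second datum is the trace of $d\vp\cdot A\na u$, which makes no difference when $c\in C^{1/2}$ (see Section~2.1). Case (Z) gives uniqueness in $H^s$, $s>\mez$, for coefficients which are log-Zygmund in all the variables, although their modulus of continuity may be the non-Osgood function $r\log^2r$. Finite speed of propagation follows in both cases, see Remark~\ref{speed}.
\end{rem}

\begin{rem}
We do not enlarge the class of coefficients for which solutions exist. Among moduli of continuity this is ruled out by \cite{CL}. For log-Zygmund coefficients, Theorem~\ref{cex3} shows that there is no $s$ for which both existence and uniqueness hold in $H^s$. We leave open whether solutions exist in $H^s$, $s<\mez$, for this class.
\end{rem}

The proof of Theorem~\ref{main} has two parts. The first is a weighted estimate for smooth operators, in which the exponent of the weight is linear in the Lipschitz seminorm of $A$, or, at the index $\mez$, in its Zygmund seminorm. The special role of $H^{1/2}$ was found in \cite{CDFM2} for \eqref{special}, by means of Tarama's corrected energy. We treat the general operator by a different argument, using the Hilbert transform in time as a multiplier; this device is known for parabolic equations (\cite{K}). In the second part we regularize the equation, at a scale which depends on how small the solution is already known to be. This is the idea of Yudovich's uniqueness proof for the Euler equations (\cite{Y}). A comparison with smooth coefficients is also used for elliptic equations in \cite{J}.

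Section~2 states the results in the whole space. They are proved in Section~4 with the tools of Section~3, and localized in Section~5. The counterexamples are in Section~6.

\section{The problem in the whole space}

From now on $y=(t,x)$, with dual variables $\eta=(\tau,\xi)$, and $\la\eta\ra=(1+|\eta|^2)^{1/2}$. The norm of $H^s(\RR^{1+n})$ is $\|\cdot\|_s$, the $L^2$ scalar product is $\la\cdot,\cdot\ra$, and $\|f\|_{s,\gamma}=\|(\gamma^2+|D|^2)^{s/2}f\|_0$. We put
\[
\delta_ha=a(\cdot+h)-a,\qquad\delta_h^2a=a(\cdot+h)+a(\cdot-h)-2a,
\]
\[
\mu_a(r)=\sup_{|h|\le r}\|\delta_ha\|_\infty,\qquad |a|_Z=\sup_{h\ne0}\frac{\|\delta^2_ha\|_\infty}{|h|},\qquad\|a\|_Z=\|a\|_\infty+|a|_Z,
\]
and, for $0<r<1$,
\[
M_r(a)=\|a\|_\infty+\Big(\int_0^1\mu_a(\rho)^2\rho^{-2r-1}d\rho\Big)^{1/2}.
\]
In the norm $\|a\|_{C^\theta}$, the value $\theta=1$ stands for the Lipschitz norm $\|a\|_{Lip}$. Note that $M_r(a)\le C\|a\|_{C^\theta}$ when $r<\theta\le1$.

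\subsection{The meaning of the Cauchy data}

The next lemma and its proof are adapted from \cite[Lemmas 2.2 and 5.1]{CM}.

\begin{lem}\label{ext}
Suppose that Assumption~\ref{ass} holds with $\vp=t$, that $s$ is admissible and that $u\in H^s(\Omega_+)$. Then $Lu$ is well defined. If $Lu\in L^2$, then near $\underline y$ the functions $u$ and $\cN u$ are continuous in $t\ge0$ with values in $H^{s-2}_x$. If \eqref{CP0} holds, the extension $u_e$ of $u$ by $0$ satisfies $u_e\in H^s$ and $Lu_e=0$ near $\underline y$.
\end{lem}

\begin{proof}
All spaces are local near $\underline y$ in $\{t\ge0\}$. Since $1-s<\alpha$, Lemma~\ref{prod} below shows that $A$, $1/a_{00}$ and $b$ are multipliers of $H^{s-1}$ and of $L^2_tH_x^{s-1}$. (For $s=1$ this is trivial.) The two products agree on $L^2_tH_x^{s-1}\subset H^{s-1}$, by density. So $F=A\na u+cu$ and $b\cdot\na u$ belong to $H^{s-1}$, and $Lu$ is defined. With $F=(F_0,F')$ we have $F_0=\cN u$ and
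\begin{equation}\label{syst}
\D_tF_0=Lu-\dv_xF'-b\cdot\na u-du .
\end{equation}

Let $H^{m,r}$ be the space of restrictions to $t>0$ associated with the weight $\la\eta\ra^m\la\xi\ra^r$. If $w\in H^{m,r}$ and $\D_tw\in H^{m,r-1}$, then $w\in H^{m+1,r-1}$ (\cite[Theorem B.2.3]{H}). By \eqref{syst}, $\D_tF_0\in H^{s-1,-1}$. Hence $F_0\in H^{s,-1}\subset L^2_tH^{s-1}_x$. As $u\in L^2_tH^s_x$, solving the definition of $F_0$ for $\D_tu$ gives $\D_tu\in L^2_tH_x^{s-1}$. Then \eqref{syst} gives $\D_tF_0\in L^2_tH^{s-2}_x$. This proves the continuity in $t$.

If both traces vanish, extension by $0$ commutes with $\D_t$ on $u$ and on $F_0$. It also commutes with $\na_x$ and with the products, which are now taken at fixed time. Therefore $Lu_e=0$, and $u_e\in L^2_tH^s_x\cap H^1_tH^{s-1}_x\subset H^s$.
\end{proof}

The proof also gives $u\in C^0_tH_x^{s-1/2}$. So when $c\in C^{1/2}$, the trace of $c_0u$ is $c_0\,u_{|t=0}$, and the term $cu$ may be dropped from $\cN u$ in \eqref{CP0}.

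\subsection{The global results}

\begin{theo}\label{carleman}
Let $0<\sigma<1$. There are $\kappa,C>0$, depending only on $n$ and $\sigma$, with the following property. Suppose that the coefficients of $L$ are smooth and bounded together with all their derivatives, that $\|A-A_0\|_\infty\le\kappa$, and that
\begin{equation}\label{gamma}
\gamma\ge C\big(1+[A]+M_{1-\sigma}(b)+M_\sigma(c)+\|d\|_\infty\big),
\end{equation}
where $[A]=\|\na A\|_\infty$. Then for all $w\in C_0^\infty(\RR^{1+n})$
\begin{equation}\label{est}
\gamma\|e^{-\gamma t}w\|_{\sigma,\gamma}\le C\|e^{-\gamma t}Lw\|_{\sigma-1,\gamma}.
\end{equation}
When $\sigma=\mez$, the same holds with $[A]=|A|_Z$.
\end{theo}

\begin{theo}\label{global}
Suppose that $b\in C^\alpha$, $c\in C^{1-\alpha}$, $d\in L^\infty$, and that \textup{(C)} or \textup{(Z)} holds with an Osgood modulus, all uniformly on $\RR^{1+n}$. Suppose that $\|A-A_0\|_\infty\le\kappa$, where $\kappa$ corresponds to $\sigma=1-\alpha$. Let $s$ be admissible and $T>0$. If $u\in H^s(\RR^{1+n})$ has compact support in $\{t\ge0\}$ and $Lu=0$ for $t<3T$, then $u=0$ for $t<T$.
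\end{theo}

\section{Products and commutators with rough coefficients}

\subsection{Products}

For $0<r<1$ we have the classical equivalence
\begin{equation}\label{gagl}
\|f\|_r^2\approx\|f\|_0^2+\int_{|h|<1}\|\delta_hf\|_0^2\,|h|^{-1-n-2r}dh .
\end{equation}

\begin{lem}\label{prod}
For $0<r<1$, $\|af\|_{\pm r}\le CM_r(a)\|f\|_{\pm r}$.
\end{lem}

\begin{proof}
Insert $\|\delta_h(af)\|_0\le\|a\|_\infty\|\delta_hf\|_0+\mu_a(|h|)\|f\|_0$ in \eqref{gagl}. The negative index follows by duality.
\end{proof}

\subsection{Dyadic estimates}

Let $1=\sum_{k\ge0}\Delta_k$ be a Littlewood--Paley decomposition in all the variables. The symbol of $\Delta_k$ is supported in $2^{k-1}\le|\eta|\le2^{k+1}$, and in $|\eta|\le2$ for $k=0$. We use the standard facts (see \cite[Chapter 2]{BCD}) that $\|f\|_s^2\approx\sum4^{ks}\|\Delta_kf\|_0^2$, that
\[
\|\Delta_ka\|_\infty\le C2^{-k}\|a\|_Z,\qquad\|\Delta_ka\|_\infty\le C2^{-\theta k}\|a\|_{C^\theta}\quad(0<\theta\le1),
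\]
and that $\|a\|_{C^\theta}\le C_\theta\|a\|_Z$ for $\theta<1$.

\begin{lem}\label{sep}
Let $f,g\in L^2$. Suppose that $5|\eta-\eta'|\ge\max\{\la\eta\ra,\la\eta'\ra\}$ for all $\eta\in\supp\hat f$ and $\eta'\in\supp\hat g$. Then
\[
|\la af,g\ra|\le C\|a\|_Z\|f\|_{-1/2}\|g\|_{-1/2}.
\]
\end{lem}

\begin{proof}
The spectrum of $\Delta_kf\,\overline{\Delta_lg}$ lies in $|\eta|\ge\frac1{10}2^{\max\{k,l\}}$. So in $\la a\Delta_kf,\Delta_lg\ra$ we may replace $a$ by the sum of the $\Delta_ja$ with $j\ge\max\{k,l\}-5$. Hence
\[
|\la a\Delta_kf,\Delta_lg\ra|\le C\|a\|_Z\,2^{-|k-l|/2}\big(2^{-k/2}\|\Delta_kf\|_0\big)\big(2^{-l/2}\|\Delta_lg\|_0\big),
\]
and we sum by Schur's test.
\end{proof}

\begin{lem}\label{comm}
i) If $q(\eta)$ is a symbol of order $0$, then
\[
\|[q(D),a]f\|_0\le C\|a\|_Z\|f\|_{-1/2}.
\]
ii) If $0<\sigma<1$, then $\|[\la D\ra^{\sigma-1/2},a]f\|_{1/2}\le C\|a\|_{Lip}\|f\|_{\sigma-1}$.
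\end{lem}

\begin{proof}
For a symbol $q$ of order $m$ and $0<\theta\le1$, we claim that
\begin{equation}\label{block}
\|\Delta_l[q(D),a]\Delta_kf\|_0\le C\|a\|_{C^\theta}(2^{mk}+2^{ml})2^{-\theta\max\{k,l\}}\|\Delta_kf\|_0 .
\end{equation}
If $|k-l|\ge3$, only the $\Delta_ja$ with $j\ge\max\{k,l\}-3$ contribute, and we bound the two terms of the commutator separately. If $|k-l|\le2$, we may multiply $q$ by a dyadic cut-off equal to $1$ on the supports of the symbols of $\Delta_k$ and $\Delta_l$. Then $q(D)$ becomes the convolution with a function $G$ such that $\int|z|^\theta|G(z)|dz\le C2^{(m-\theta)k}$. The commutator has kernel $G(y-z)(a(z)-a(y))$, and \eqref{block} follows.

For i) take $m=0$ and $\theta=\frac34$. The numbers $2^{k/2}2^{-\frac34\max\{k,l\}}$ are summable in $(k,l)$. For ii) take $m=\sigma-\mez$ and $\theta=1$. We have
\[
2^{l/2}(2^{mk}+2^{ml})2^{-\max\{k,l\}}2^{(1-\sigma)k}\le2\cdot2^{-\min\{\sigma,1-\sigma\}|k-l|},
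\]
and Schur's test applies.
\end{proof}

\subsection{Mollifiers}

Fix an even function $\jmath\in C_0^\infty(\{|y|<1\})$, nonnegative and of integral $1$. For $0<\eps\le1$ put $\jmath_\eps=\eps^{-1-n}\jmath(\cdot/\eps)$ and $f_\eps=\jmath_\eps*f$. Since $\int\na\jmath=0$, we have $\|\na a_\eps\|_\infty\le C\mu_a(\eps)/\eps$.

\begin{lem}\label{moll}
If $a\in Z^\omega(\RR^{1+n})$, then
\begin{gather}
\|a-a_\eps\|_\infty+\eps^2\|a_\eps\|_{C^2}\le C\omega(\eps),\label{approx}\\
|a_\eps|_Z\le C\omega(\eps)/\eps,\label{zyg}\\
\mu_a(\eps)\le C\omega(\eps)\log(e/\eps).\label{marchaud}
\end{gather}
\end{lem}

\begin{proof}
By evenness, $a_\eps-a=\mez\int\jmath_\eps(h)\delta_h^2a\,dh$ and $\na^2a_\eps=\mez\int\na^2\jmath_\eps(h)\delta^2_ha\,dh$. Also $\|a_\eps\|_{Lip}\le C/\eps$ and $\eps\le C\omega(\eps)$. This gives \eqref{approx}.

For $|h|\le\eps$ we get $\|\delta_h^2a_\eps\|_\infty\le C|h|^2\omega(\eps)/\eps^2$. For $|h|\ge\eps$ we have $\|\delta_h^2a_\eps\|_\infty\le C\omega(|h|)\le C|h|\omega(\eps)/\eps$. This gives \eqref{zyg}.

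Finally, $\delta_{2h}a-2\delta_ha$ is a translate of $\delta^2_ha$. So for $|h|\le\eps$,
\[
\|\delta_ha\|_\infty\le2^{1-k}\|a\|_\infty+C\sum_{0\le i<k}2^{-i}\omega(2^i\eps)\le2^{1-k}\|a\|_\infty+Ck\,\omega(\eps).
\]
Choose $k$ with $2^{-k}\approx\eps$.
\end{proof}

The last lemma is a variant of the commutator estimate of \cite{CET}. Put
\[
T_\eps(a,g)=a_\eps g_\eps-(ag)_\eps .
\]

\begin{lem}\label{cet}
Let $0\le\sigma\le1$.

i) If $a\in L^\infty$ and $0\le r\le1$, then $\|T_\eps(a,g)\|_\sigma\le C\mu_a(\eps)\eps^{r-\sigma}\|g\|_r$.

ii) If $0<r<\theta<1$, then $\|T_\eps(a,g)\|_\sigma\le C\|a\|_{C^\theta}\eps^{\theta-r-\sigma}\|g\|_{-r}$.
\end{lem}

\begin{proof}
As an operator on $g$, $T_\eps$ has the kernel $\jmath_\eps(y-z)(a_\eps(y)-a(z))$. Let $k(y,z)$ be this kernel, or its image under one of the $\eps\D_{y_j}$, and let $S$ be the corresponding operator. Since $\|f\|_\sigma\le C\eps^{-\sigma}(\|f\|_0+\eps\|\na f\|_0)$, it suffices to bound $\|Sg\|_0$. The kernel $k$ is supported in $|y-z|\le\eps$, and
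\[
|k|\le C\eps^{-1-n}\mu_a(\eps),\qquad\int k(y,z)dz=0 .
\]
Hence $\|Sg\|_0\le C\mu_a(\eps)\sup_{|h|\le\eps}\|\delta_hg\|_0\le C\mu_a(\eps)\eps^r\|g\|_r$, which proves i).

For ii), let $\|a\|_{C^\theta}=1$. Then $|k(y,z+h)-k(y,z)|\le C\eps^{-1-n}|h|^\theta$ for $|h|\le\eps$. By Schur's test,
\[
\|S^*f\|_0\le C\eps^\theta\|f\|_0,\qquad\|\delta_hS^*f\|_0\le C\min\{|h|,\eps\}^\theta\|f\|_0 .
\]
By \eqref{gagl}, $\|S^*f\|_r\le C\eps^{\theta-r}\|f\|_0$, and ii) follows by duality.
\end{proof}

\section{Proof of the global results}

\subsection{The basic estimate}

Let $\nu=(1,0,\dots,0)$. For a real symmetric matrix $A$, smooth and bounded together with all its derivatives, put
\[
P_Av=e^{-t}\dv\big(A\na(e^tv)\big)=(\na+\nu)\cdot A(\na+\nu)v .
\]

\begin{prop}\label{basic}
Let $0<\sigma<1$. There are $\kappa_0,C>0$ such that
\begin{equation}\label{basicest}
\|v\|_\sigma\le C\|P_Av\|_{\sigma-1}\qquad\text{for all }v\in H^\infty
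\end{equation}
if $\|A-A_0\|_{Lip}\le\kappa_0$, and also if $\sigma=\mez$ and $\|A-A_0\|_Z\le\kappa_0$.
\end{prop}

\begin{proof}
Put $B=A-A_0$. In steps a) to c) we take $\sigma=\mez$ and assume $\|B\|_Z\le\kappa_0\le1$. The constants $C$ do not depend on $\kappa_0$.

\medbreak
{\bf a)} Integration by parts gives $\la P_Av,w\ra=R_A(v,w)+I_A(v,w)$, with
\begin{align*}
R_A(v,w)&=\la a_{00}v,w\ra-\la A\na v,\na w\ra,\\
I_A(v,w)&=\sum_{j=0}^n\big(\la a_{0j}\D_jv,w\ra-\la a_{0j}v,\D_jw\ra\big).
\end{align*}
Both forms are linear in $A$. The form $R_A$ is Hermitian and $I_A$ is skew-Hermitian. The symbol of $P_{A_0}$ is
\begin{equation}\label{symbol}
\la\eta\ra^2-2\tau^2+2i\tau .
\end{equation}
Write $v=v^0+v^1$, where $\hat v^0$ is the restriction of $\hat v$ to $\{|\tau|<\la\eta\ra/4\}$.

\medbreak
{\bf b)} We first estimate $v^0$, whose spectrum lies in the elliptic region. Let $\chi\in C_0^\infty(]-\mez,\mez[)$ be equal to $1$ on $[-\frac14,\frac14]$. Put $q(\eta)=\chi(\tau/\la\eta\ra)$ and $w=q(D)v$. On the support of $q$, the real part of \eqref{symbol} is at least $\mez\la\eta\ra^2$. Thus
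\[
\re\la P_Aw,w\ra\ge(\tfrac12-C\kappa_0)\|w\|_1^2 ,
\]
and $\|w\|_1\le C\|P_Aw\|_{-1}$ for small $\kappa_0$. Moreover
\begin{equation}\label{conj}
P_A\,q(D)v=q(D)P_Av-(\na+\nu)\cdot[q(D),B](\na+\nu)v .
\end{equation}
By Lemma~\ref{comm} i),
\begin{equation}\label{ell}
\|v^0\|_1\le\|w\|_1\le C\big(\|P_Av\|_{-1/2}+\kappa_0\|v\|_{1/2}\big).
\end{equation}

\medbreak
{\bf c)} Let $v_\pm$ and $v^i_\pm$ be the parts of $v$ and $v^i$ with spectrum in $\{\pm\tau\ge0\}$. We test the equation with $Hv=v_+-v_-$. By \eqref{symbol},
\[
\im\la P_{A_0}v,Hv\ra=2\big\||D_t|^{1/2}v\big\|_0^2\ge\tfrac12\|v^1\|_{1/2}^2 .
\]
By Lemma~\ref{prod}, $|I_B(v,Hv)|\le C\kappa_0\|v\|^2_{1/2}$. Since $R_B$ is Hermitian, the terms $R_B(v_\pm,v_\pm)$ are real, and
\[
\im R_B(v,Hv)=2\im R_B(v_-,v_+)=2\sum_{i,j\in\{0,1\}}\im R_B(v^i_-,v^j_+).
\]
The term $i=j=0$ is at most $C\kappa_0\|v^0\|_1^2$ in absolute value. In the three other terms, one frequency $\eta$ satisfies $|\tau|\ge\la\eta\ra/4$ and the other, $\eta'$, satisfies $\tau\tau'\le0$. Then $\la\eta\ra\le4|\eta-\eta'|$ and $\la\eta'\ra\le5|\eta-\eta'|$. By Lemma~\ref{sep}, these terms are bounded by $C\kappa_0\|v\|_{1/2}^2$. Altogether,
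\[
\tfrac12\|v^1\|^2_{1/2}\le\|P_Av\|_{-1/2}\|v\|_{1/2}+C\kappa_0\|v\|^2_{1/2}+C\kappa_0\|v^0\|_1^2 .
\]
With \eqref{ell}, this yields
\[
\|v\|_{1/2}^2\le C\|P_Av\|_{-1/2}\|v\|_{1/2}+C\|P_Av\|_{-1/2}^2+C\kappa_0\|v\|_{1/2}^2 ,
\]
and \eqref{basicest} follows for small $\kappa_0$.

\medbreak
{\bf d)} Now let $0<\sigma<1$ and $\|B\|_{Lip}\le\kappa_0$, so that $\|B\|_Z\le2\kappa_0$. Apply the result just proved to $\la D\ra^{\sigma-1/2}v$. By \eqref{conj} with $q=\la\eta\ra^{\sigma-1/2}$ and Lemma~\ref{comm} ii), we obtain $\|v\|_\sigma\le C\|P_Av\|_{\sigma-1}+C\kappa_0\|v\|_\sigma$. The last term is absorbed after decreasing $\kappa_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{carleman}}

Take $\kappa=\kappa_0/2$. Write $f^\gamma(y)=f(y/\gamma)$ and $v=(e^{-\gamma t}w)^\gamma$. Then
\[
\gamma^{-2}(e^{-\gamma t}Lw)^\gamma=P_{A^\gamma}v+\gamma^{-1}b^\gamma\cdot(\na+\nu)v+\gamma^{-1}(\na+\nu)\cdot(c^\gamma v)+\gamma^{-2}d^\gamma v .
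\]
We have $[A^\gamma]=[A]/\gamma$. So Proposition~\ref{basic} applies to $A^\gamma$ if the constant in \eqref{gamma} is large. Since $M_r(f^\gamma)\le M_r(f)$ for $\gamma\ge1$, Lemma~\ref{prod} bounds the $H^{\sigma-1}$ norm of the last three terms by
\[
C\gamma^{-1}\big(M_{1-\sigma}(b)+M_\sigma(c)+\|d\|_\infty\big)\|v\|_\sigma .
\]
By \eqref{gamma} this can be absorbed, and $\|v\|_\sigma\le C\gamma^{-2}\|(e^{-\gamma t}Lw)^\gamma\|_{\sigma-1}$. As $\|f^\gamma\|_r=\gamma^{\frac{1+n}2-r}\|f\|_{r,\gamma}$, this is \eqref{est}. \qed

\subsection{Regularizing the equation}

In the rest of this section the hypotheses of Theorem~\ref{global} are in force. Constants may depend on $L$, $u$, $s$ and $T$. Put
\[
\sigma=1-\alpha,\qquad\delta=\frac{s-\sigma}2\in\,]0,1[,\qquad\eps=e^{-K},\qquad\psi(K)=K+\frac{\omega(\eps)}\eps ,
\]
for $K\ge1$. We call $K$ \emph{good} if $\psi(K)\le K^2$. An Osgood modulus may be large at some scales, and we will only use the good ones.

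Let $L_\eps$ be the operator with coefficients $A_\eps,b_\eps,c_\eps,d_\eps$. Then $\|A_\eps-A_0\|_\infty\le\kappa$. We have $[A_\eps]\le C\omega(\eps)/\eps$, where $[\,\cdot\,]$ is the Lipschitz seminorm in case (C) and the Zygmund seminorm in case (Z), see \eqref{zyg}. Since $\mu_{b_\eps}(\rho)\le C\min\{\rho^\alpha,\rho\,\eps^{\alpha-1}\}$, we have $M_\alpha(b_\eps)\le C\sqrt K$. Likewise $M_\sigma(c_\eps)\le C\sqrt K$. So we can fix $C_1\ge3/T$ such that Theorem~\ref{carleman} applies to $L_\eps$, for all $K\ge1$, with
\[
\gamma=C_1\psi(K).
\]
In particular
\begin{equation}\label{weak}
\|e^{-\gamma t}w\|_0\le C\|e^{-\gamma t}L_\eps w\|_{\sigma-1},\qquad w\in C_0^\infty .
\end{equation}

\begin{lem}\label{resid}
If $K$ is good, then $r_\eps=L_\eps u_\eps-(Lu)_\eps$ satisfies $\|r_\eps\|_{\sigma-1}\le C\eps^\delta$.
\end{lem}

\begin{proof}
We have
\[
\|r_\eps\|_{\sigma-1}\le C\big(\|T_\eps(A,\na u)\|_\sigma+\|T_\eps(b,\na u)\|_0+\|T_\eps(c,u)\|_\sigma+\|T_\eps(d,u)\|_0\big).
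\]
By Lemma~\ref{cet} i) with $r=s$, the last two terms are $O(\eps^s)$.

If $s=1$, we use Lemma~\ref{cet} i) with $r=0$ for the first two. By \eqref{marchaud}, $\mu_A(\eps)\le CK^3\eps$ for good $K$. So both are $O(K^3\eps^{1-\sigma})=O(\eps^\delta)$.

If $s<1$, we use Lemma~\ref{cet} ii) with $r=1-s$. Taking $\theta=1-\delta$ for $A$ and $\theta=\alpha$ for $b$, we get $O(\eps^\delta)$ and $O(\eps^{2\delta})$ respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{global}}

Let $m(t_0)$ be the $L^2$ norm of $u$ on $\{t<t_0\}$, and put $c_*=\delta/(4C_1)$.

\begin{lem}\label{step}
For all sufficiently large good $K$ and all $t_0\in[0,T]$,
\[
m(t_0)\le e^{-3K}\quad\Longrightarrow\quad m\big(t_0+c_*K/\psi(K)\big)\le e^{-\delta K/2}.
\]
\end{lem}

\begin{proof}
For large good $K$ we have $\gamma\le C_1K^2\le1/\eps$ and $\eps\le T$. Fix a smooth function $\chi_0$, equal to $0$ on $]-\infty,-2]$ and to $1$ on $[-1,\infty[$. Put
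\[
\chi(t)=\chi_0(\gamma(t-t_0)),\qquad E(t)=e^{-\gamma(t-t_0)} .
\]
By \eqref{weak} applied to $w=\chi u_\eps$,
\[
\|E\chi u_\eps\|_0\le C\big(\|E\chi r_\eps\|_{\sigma-1}+\|E\chi(Lu)_\eps\|_0+\|E[L_\eps,\chi]u_\eps\|_0\big).
\]
Since $\|E\chi\|_{Lip}\le C\gamma$, Lemmas~\ref{prod} and \ref{resid} bound the first term by $CK^2\eps^\delta$.

The function $(Lu)_\eps$ is $O(\eps^{-2})$ in $L^2$. It is supported in $t\ge2T$, where $E\le e^{-\gamma T}\le\eps^3$. So the second term is $O(\eps)$.

The third term is supported in $-2\le\gamma(t-t_0)\le-1$. There $E\le e^2$, and $u_\eps$ depends only on the values of $u$ in $\{t<t_0\}$, because $\eps\le1/\gamma$. Each derivative falling on $\chi$, $A_\eps$ or $u_\eps$ costs at most $C/\eps$. So this term is at most $C\eps^{-2}m(t_0)\le C\eps$.

Thus $\|E\chi u_\eps\|_0\le CK^2\eps^\delta$. Let $\rho=c_*K/\psi(K)$, so that $\gamma\rho=\delta K/4$. On $[t_0,t_0+\rho]$ we have $E\chi\ge e^{-\delta K/4}$. Hence
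\[
m(t_0+\rho)\le m(t_0)+\|u-u_\eps\|_0+e^{\delta K/4}\|E\chi u_\eps\|_0\le CK^2e^{-3\delta K/4},
\]
where we used $\|u-u_\eps\|_0\le C\eps^s$. This is at most $e^{-\delta K/2}$ for large $K$.
\end{proof}

Put $Q=6/\delta$ and $K_j=Q^j$. Let $\rho_j=c_*K_j/\psi(K_j)$ if $K_j$ is good, and $\rho_j=0$ otherwise. We claim that
\begin{equation}\label{diverge}
\sum_j\rho_j=+\infty .
\end{equation}
Indeed, $\phi(K)=e^K\omega(e^{-K})$ is nondecreasing, and \eqref{osgood} says that $\int^\infty dK/\phi(K)=\infty$. So the series with terms $x_j=K_j/\phi(K_j)$ diverges. Then so does the series with terms $K_j/\psi(K_j)=x_j/(1+x_j)$. The indices for which $K_j$ is not good contribute at most $\sum1/K_j<\infty$. This proves \eqref{diverge}.

By Lemma~\ref{step}, for all large $j$ and all $t_0\in[0,T]$,
\begin{equation}\label{iter}
m(t_0)\le e^{-3K_j}\quad\Longrightarrow\quad m(t_0+\rho_j)\le e^{-3K_{j-1}} .
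\end{equation}
When $K_j$ is not good this is trivial. Given a large $i$, choose $J$ with $\rho_i+\dots+\rho_J\ge T$. Put $t_{J+1}=0$ and $t_j=\min\{T,t_{j+1}+\rho_j\}$ for $j=J,\dots,i$. Since $m(0)=0$, a descending induction with \eqref{iter} gives $m(t_j)\le e^{-3K_{j-1}}$. In particular $m(T)\le e^{-3K_{i-1}}$. Letting $i\to\infty$, we get $m(T)=0$. \qed

\section{Localization}

\subsection{Changes of variables}

Locally, $Z^\omega$ is characterized by the existence of functions $a_\eps$ satisfying \eqref{approx}. Indeed, \eqref{approx} with $\eps=|h|$ gives
\[
|\delta^2_ha|\le4\|a-a_\eps\|_\infty+C|h|^2\|a_\eps\|_{C^2}\le C\omega(|h|).
\]
Therefore $Z^\omega$ is locally stable under smooth changes of variables and under multiplication by smooth functions. The same is clear for $C^\omega$ and for the H\"older classes.

Let $\Phi$ be a smooth diffeomorphism and $J=|\det\Phi'|$. Then $J\,(Lu)\circ\Phi=\tilde L(u\circ\Phi)$, where $\tilde L$ has the form \eqref{L} with coefficients
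\[
J\,\Phi'^{-1}(A\circ\Phi)\,{}^t\Phi'^{-1},\qquad J\,\Phi'^{-1}(b\circ\Phi),\qquad J\,\Phi'^{-1}(c\circ\Phi),\qquad J\,d\circ\Phi .
\]
The conormal derivative $\cN u$ is multiplied by $J$. Thus all our hypotheses are invariant, and we may assume $\underline y=0$ and $\vp=t$. Lemma~\ref{traces} now follows from Lemma~\ref{ext}.

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{ext}, it suffices to prove the following statement.

\begin{prop}\label{zero}
Let $L$ and $s$ be as in Theorem~\ref{main}. If $u\in H^s(\Omega)$ satisfies $Lu=0$ and vanishes on $\{\vp<0\}$, then $u=0$ near $\underline y$.
\end{prop}

\begin{proof}
We may assume $\underline y=0$ and $\vp=t$. By strict hyperbolicity, a linear change of variables preserving $t$ and the multiplication of $L$ by a real constant reduce us to $A(0)=A_0$. Next we make Holmgren's change of variables $(t,x)\mapsto(t+|x|^2,x)$. It preserves $A(0)$, and now $\supp u\subset\{t\ge|x|^2\}$ near $0$.

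Let $\zeta\in C_0^\infty$, $0\le\zeta\le1$, be equal to $1$ on a ball $U$ centered at $0$, and supported where $|A-A_0|\le\kappa$. The operator $L^\sharp$ with coefficients $A_0+\zeta(A-A_0)$, $\zeta b$, $\zeta c$, $\zeta d$ satisfies the hypotheses of Theorem~\ref{global}. Choose $T$ so small that the compact set $\{|x|^2\le t\le3T\}$ lies in $U$. Let $\zeta_1\in C_0^\infty(U)$ be equal to $1$ near this set. Then $\zeta_1u$ has compact support in $\{t\ge0\}$, and $L^\sharp(\zeta_1u)=0$ for $t<3T$. By Theorem~\ref{global}, $\zeta_1u=0$ for $t<T$.
\end{proof}

\begin{rem}\label{speed}
Suppose that the hypotheses on $L$ and $s$ hold throughout $\Omega$, with $L$ strictly hyperbolic in the direction $d\vp$ at every point. Let $u\in H^s_{loc}(\Omega)$ solve $Lu=0$. If $\supp u\cap\{\vp\le T\}$ is a compact subset of $\Omega$, then it is empty. Otherwise Proposition~\ref{zero} would be contradicted at a point of this set where $\vp$ is minimal. This is uniqueness in lens-shaped domains, and so it gives finite speed of propagation.
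\end{rem}

\section{Counterexamples}

We write $\Box=\dv(A_0\na)$. Examples with $n=1$ extend to all $n$ by adding variables on which nothing depends.

\subsection{Non-Osgood moduli}

We pass the solution from one frequency to the next, as in \cite{P,CJS}, and change amplitudes by the resonance of \cite{CGS}. The errors due to the cut-offs are absorbed in the principal part, an idea used by K.~Miller (\cite{M}, see also \cite{KLP}) for elliptic equations.

Let $n=1$, and suppose that \eqref{osgood} fails. Put
\[
\lambda_j=2^{2^j},\qquad\eps_j=\omega(1/\lambda_j),\qquad\gamma_j=\lambda_j\eps_j,\qquad U_j=\cos\lambda_jt\,\cos\lambda_jx .
\]
For $r\ge1/\lambda_j$ we have $\omega(r)\le\gamma_jr$. So the integral of $1/\omega$ over $[1/\lambda_j,1/\lambda_{j-1}]$ is at least $(\log\lambda_j)/(2\gamma_j)$, and $\sum(\log\lambda_j)/\gamma_j<\infty$. Choose a nondecreasing sequence $N_j\ge1$, tending to infinity, such that
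\begin{equation}\label{sum}
\sum_jN_{j+1}\frac{\log\lambda_j}{\gamma_j}<\infty .
\end{equation}
In what follows $j$ is large, and the constants do not depend on $j$.

\begin{lem}\label{reson}
Let $\ell\in\RR$, $|\ell|\ge1$, and let $I$ be an interval of length $|\ell|/\gamma_j$. There are smooth functions $a(t)$ and $G(t)$ such that $a-1$ and $G'$ are supported in $I$, $G$ is monotone from $0$ to $\ell$, the function $e^GU_j$ solves $\D_t^2u-a(t)\D_x^2u=0$, and
\begin{equation}\label{resb}
|\D_t^k(a-1)|+\lambda_j^{-1}|\D_t^kG'|\le C_k\eps_j\lambda_j^k\qquad(k\ge0).
\end{equation}
In particular $|a(t)-a(t')|\le C\omega(|t-t'|)$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_j$ and $I=[t_0,t_0+|I|]$. Fix $\chi\in C_0^\infty(]0,1[)$, nonnegative and of integral $1$, and put $p(t)=p_0\chi((t-t_0)/|I|)$. Define
\[
G'=\lambda p\cos^2\lambda t,\qquad a=1+2p\sin2\lambda t-\lambda^{-1}p'\cos^2\lambda t-p^2\cos^4\lambda t .
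\]
Differentiating twice shows that $w=e^G\cos\lambda t$ satisfies $w''+\lambda^2aw=0$. Since $\lambda|I|=|\ell|/\eps_j$ is large, $\int G'=p_0\lambda|I|(\mez+o(1))$. So $\int G'=\ell$ for some $p_0$ with $|p_0|\le4\eps_j$, and \eqref{resb} follows. Finally $|a(t)-a(t')|\le C\min\{\eps_j,\gamma_j|t-t'|\}\le C\omega(|t-t'|)$.
\end{proof}

\begin{lem}\label{switch}
Let $\{\lambda,\lambda'\}=\{\lambda_j,\lambda_{j+1}\}$, in either order, and $\Lambda=\lambda_{j+1}$. Let $z(t)$ solve $z''+\lambda'^2z=0$, with $\|z\|_\infty\le C\Lambda^{-4}$. Let $I$ be an interval on which $\lambda t$ runs over $[\frac\pi6,\frac\pi3]$ modulo $2\pi$. Let $\chi(t)$ be smooth, with $\chi'$ supported in the interior of $I$ and $|\chi^{(k)}|\le C_k\lambda^k$ for $k\ge0$. Then
\[
u=\cos\lambda t\,\cos\lambda x+\chi(t)z(t)\cos\lambda'x
\]
solves $\dv((A_0+B)\na u)=0$, for some smooth real symmetric $B$ supported in $I\times\RR$ with $\|B\|_{Lip}\le C/\Lambda$.
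\end{lem}

\begin{proof}
We have $\Box u=f(t)\cos\lambda'x$, where $f=\chi''z+2\chi'z'$ is supported in $I$ and $|f|+|f'|/\Lambda\le C\Lambda^{-2}$. So $\Box u=-\dv F$ with $F=(0,-f\sin(\lambda'x)/\lambda')$, and $|F|+|\na F|/\Lambda\le C\Lambda^{-2}$.

On $I$ both $\cos\lambda t$ and $\sin\lambda t$ are at least $\mez$. Hence on $I\times\RR$ the vector $p=\na u$ satisfies $|p|\ge\lambda/4$ and $|\na p|\le C\lambda^2$. The matrix
\[
B=\frac{F\otimes p+p\otimes F-(F\cdot p)\,\mathrm{Id}}{|p|^2}
\]
satisfies $Bp=F$ and the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cex1}]
{\bf a)} Put $\beta_j=\lambda_j^{-N_j}$. In the $j$-th stage of the construction, $u$ goes from $\beta_jU_j$ to $\beta_{j+1}U_{j+1}$ in four steps, on disjoint successive time intervals. Outside these intervals $A=A_0$. We write $\Lambda=\lambda_{j+1}$ and $\beta=\beta_{j+1}\Lambda^{-4}$.
\begin{enumerate}
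\item By Lemma~\ref{reson} at the frequency $\lambda_j$, with $\ell=-(2N_{j+1}+8-N_j)\log\lambda_j$, we bring $u$ to $\beta U_j$.
\item By Lemma~\ref{switch} with $\lambda=\lambda_j$, and $\chi$ going from $0$ to $1$, we bring $u$ to $\beta(U_j+\Lambda^{-4}U_{j+1})$.
\item We apply Lemma~\ref{reson} at the frequency $\Lambda$, with $\ell=8\log\Lambda$. This brings $u$ to $\beta_{j+1}U_{j+1}+z(t)\cos\lambda_jx$, where $z''+\lambda_j^2az=0$. The energy $\mathcal E=z^2+z'^2/\lambda_j^2$ starts from $\beta^2$ and satisfies $|\mathcal E'|\le\lambda_j|a-1|\mathcal E$. Since
\[
\int\lambda_j|a-1|\,dt\le C\lambda_j\eps_{j+1}\frac{\log\Lambda}{\gamma_{j+1}}=C\frac{\log\Lambda}{\lambda_j}\le C,
\]
we have $\mathcal E^{1/2}\le C\beta=C\beta_{j+1}\Lambda^{-4}$.
\item By Lemma~\ref{switch} with $\lambda=\Lambda$, and $\chi$ going from $1$ to $0$, we remove the term $z\cos\lambda_jx$.
\end{enumerate}

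{\bf b)} Steps 2 and 4, including the wait for a suitable interval, take a time $O(1/\lambda_j)$. By \eqref{sum}, the durations of steps 1 and 3 are summable too. So the stages $j\ge j_0$ fill an interval $[0,T^*[$ with $T^*<\infty$. Put $A=A_0$ outside this interval, $u=\beta_{j_0}U_{j_0}$ for $t<0$, and $u=0$ for $t\ge T^*$.

During the $j$-th stage,
\[
|\na^ku|\le C_k\beta_j\Lambda^k=C_k\lambda_j^{2k-N_j};
\]
for the term in $z$ this follows from its differential equation and \eqref{resb}. So $u$ is $C^\infty$ and flat on $t=T^*$. This hyperplane lies in $\supp u$, because $u=\beta_jU_j$ at the start of each stage.

The matrix $A-A_0$ is a sum of terms supported in disjoint time intervals. They are bounded in $C^\omega$, and their sup norms tend to $0$. At two given points at most two terms are nonzero, so $A\in C^\omega$. Moreover $\|A-A_0\|_\infty$ is small when $j_0$ is large. The equation holds across $t=T^*$, since $A\na u$ is continuous. The change $t\mapsto T^*-t$ gives the example.

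\medbreak
{\bf c)} To obtain the form \eqref{special} when $n=2$, let $U_j$ oscillate in $x_1$ for odd $j$ and in $x_2$ for even $j$. In Lemma~\ref{reson}, only the coefficient of the corresponding $\D_{x_i}^2$ is modified, so the other mode is not affected.

In Lemma~\ref{switch} we now have, up to exchanging $x_1$ and $x_2$, $u=c_1\cos\lambda t+\chi z\,c_2$ and $\Box u=fc_2$. Here $c_1,s_1$ are the cosine and sine of $\lambda x_1$, and $c_2,s_2$ those of $\lambda'x_2$. Put $P=\lambda\cos\lambda t$, so that $P\ge\lambda/2$ on $I$. Define a symmetric $2\times2$ matrix $B$ by
\[
B_{11}=-\frac f{\lambda P}c_1c_2+\frac{2f\chi z}{P^2}s_2^2,\qquad B_{12}=-\frac{2f}{\lambda'P}s_1s_2,\qquad B_{22}=0 .
\]
Then $B\na_xu=f\,(s_1c_1c_2/\lambda,\ 2s_1^2s_2/\lambda')$, whose divergence is $fc_2$. So $\D_t^2u=\dv_x((\mathrm{Id}+B)\na_xu)$, and $\|B\|_{Lip}\le C/\Lambda$. The rest of the proof is unchanged.
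\end{proof}

\subsection{Rough lower order terms}

\begin{proof}[Proof of Theorem~\ref{cex2}]
{\bf a)} Choose $\alpha$ with $\beta<\alpha<1-\beta'$. Let $\chi\in C_0^\infty(]\mez,2[)$ be real and such that the functions $\chi_j(t)=\chi(2^jt)$ satisfy $\sum_{j\in\mathbb Z}\chi_j^2=1$ for $t>0$. In this proof we put
\[
\lambda_j=2^{j^2},\qquad\phi_j=\lambda_j(x-t),\qquad g(t)=e^{-1/t}.
\]
For small $t>0$ define
\[
h=\sum_j\lambda_j^{\alpha-1}\chi_j\cos\phi_j,\qquad u=g(1+h),\qquad b=\frac{2g''}g\sum_j\lambda_j^{-\alpha}\chi_j\sin\phi_j .
\]
Then $|h|\le\mez$, so $u>0$. The extension of $u$ by $0$ is $C^\infty$, because $e^{-2^{j-1}}\lambda_j^k\to0$ for every $k$. We have $\Box u+b\,\D_xu=gW$, with
\[
W=\frac{g''}g(1+h)+\frac{2g'}g\D_th+\Box h+b\,\D_xh .
\]
The mean value of $b\,\D_xh$ in $x$ is $-(g''/g)\sum\chi_j^2=-g''/g$. So $W$ has mean value zero. Let $W_1$ be its primitive in $x$ with mean value zero, and put $c=-W_1/(1+h)$. Then $\Box u+b\,\D_xu+\D_x(cu)=0$.

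\medbreak
{\bf b)} For $2^{-j-1}\le t\le2^{-j}$, only the indices $j$ and $j+1$ occur, and $\lambda_{j+1}=2^{2j+1}\lambda_j$. Moreover
\[
\Box(\chi_j\cos\phi_j)=\chi_j''\cos\phi_j+2\lambda_j\chi_j'\sin\phi_j .
\]
Thus $W$ is the sum of a bounded number of terms $w(t)e^{i\mu(x-t)}$, with $\lambda_j\le|\mu|\le2^{Cj}\lambda_j$ and $|w|+|w'|\le2^{Cj}\lambda_j^\alpha$. Consequently
\[
|c|+\lambda_j^{-1}|\na c|\le2^{Cj}\lambda_j^{\alpha-1},\qquad|b|+\lambda_j^{-1}|\na b|\le2^{Cj}\lambda_j^{-\alpha}.
\]
By interpolation, $\|\chi_j^2b\|_{C^\beta}\le2^{Cj}\lambda_j^{\beta-\alpha}$ and $\|\chi_j^2c\|_{C^{\beta'}}\le2^{Cj}\lambda_j^{\beta'+\alpha-1}$. Both bounds are summable in $j$. So the extensions of $b$ and $c$ by $0$ belong to $C^\beta$ and $C^{\beta'}$, and the equation holds near $0$.
\end{proof}

\subsection{Log-Zygmund coefficients}

\begin{proof}[Proof of Theorem~\ref{cex3}]
{\bf a)} For small $x$ let $m(x)=\pm x\log^2|x|$, and put
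\[
A_\pm=\begin{pmatrix}2+m&1+m\\1+m&m\end{pmatrix},\qquad\Theta(x)=x\pm\frac2{\log(1/|x|)} .
\]
Since $\det A_\pm=-1$ and $2+m>0$, the operator $L_\pm$ is strictly hyperbolic in the direction $dt$. It factors as
\[
L_\pm u=(\D_t+\D_x)Yu,\qquad Y=(2+m)\D_t+m\D_x .
\]
For $x\ne0$ we have $m\Theta'=2+m$, so $Y(t-\Theta(x))=0$.

The function $m$ is log-Zygmund. For $|x|\ge2|h|$, the bound $|\delta^2_hm(x)|\le C|h|\log(1/|h|)$ follows from $|m''(x)|\le C|x|^{-1}\log(1/|x|)$. For $|x|\le2|h|$, we subtract the linear function $\pm x\log^2|h|$. What remains is $\pm x\log(|x|/|h|)\log|xh|$, which is $O(|h|\log(1/|h|))$ on $|x|\le3|h|$.

\medbreak
{\bf b)} Take the sign $+$, so that $\Theta\ge0$ near $0$. Let $f$ be smooth, zero on $]-\infty,0]$ and positive elsewhere. Put $u=f(t-\Theta(x))$. Then $0\in\supp u\subset\{t\ge0\}$.

Near $0$ we have $u\in W^{1,1}$. Also $u\in H^{1/2}$, because $u$ is the trace on $x'=0$ of the $H^1$ function $f(t-x-2/\log(1/r))$, where $r=(x^2+x'^2)^{1/2}$. The products of $\na u$ with the coefficients are the same in $L^1$ and in $H^{-1/2}$, as one sees by mollifying $u$. Since $Yu=0$ almost everywhere, $L_+u=0$. This proves i).

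\medbreak
{\bf c)} Take the sign $-$, and suppose that $u\in H^{1/2}(\Omega_+)$ solves the problem in ii). Lemma~\ref{ext} applies, with $\alpha=\frac34$ for instance. The distribution $Yu=\cN u-\D_xu$ has trace $0$ on $t=0$ and is annihilated by $\D_t+\D_x$. So $Yu=0$ near $0$.

In $\{x\ne0\}$ the field $Y$ is smooth, and $u$ is constant along its integral curves. On each side of $0$, the function $-\Theta$ increases with $|x|$, starting from $0$. Hence $u(t,x)=x_0$, where $x_0$ has the sign of $x$ and $-\Theta(x_0)=t-\Theta(x)$. For small $t>0$ it follows that $u(t,0^-)<0<u(t,0^+)$. A function with a jump is not in $H^{1/2}$, and this contradicts $u\in L^2_tH_x^{1/2}$.
\end{proof}

\end{document}
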